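\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsfonts}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\mb}{\medskip\noindent}
\newcommand{\gb}{\bigskip\noindent}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{{\bf 1}}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\newcommand{\findem}{\hfill$\square$}

\title{A short proof of the abstract John-Nirenberg inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the John-Nirenberg inequality of Bernicot and Zhao for BMO spaces defined by abstract oscillation operators on a space of homogeneous type. One stopping time and an absorption replace the iterated Whitney decompositions, and the polynomial and exponential decays come from the same estimate. The assumptions are slightly weaker, and the endpoint exponent is reached in strong form. We also prove the molecular variant of the inequality, under restrictions which we show cannot be dropped.
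\end{abstract}

\mb {\bf Key-words:} John-Nirenberg inequality ; oscillation operators ; spaces of homogeneous type.

\mb {\bf MSC:} 42B35 ; 42B25 ; 46E30.

\tableofcontents

\section{Introduction}

F. John and L. Nirenberg proved in \cite{JN} that a uniform bound on the mean oscillations of a function improves by itself to exponential integrability. If $f\in BMO(\R^n)$ and $f_Q$ is its mean over a cube $Q$, then
$$ \left|\left\{x\in Q,\ |f(x)-f_Q|>\lambda\|f\|_{BMO}\right\}\right|\leq c_1e^{-c_2\lambda}|Q|. $$
In particular, the space does not depend on the exponent used to measure the oscillations.

\gb For many differential operators, $f_Q$ has to be replaced by a smoothing of $f$ at the scale of $Q$. X. T. Duong and L. Yan \cite{DY} extended the inequality to semigroups with pointwise kernel bounds, and S. Hofmann and S. Mayboroda \cite{HM} treated elliptic operators in divergence form. In \cite{BZ}, F. Bernicot and J. Zhao considered general oscillations $B_Q^*f=f-A_Q^*f$ on a space of homogeneous type, where the operators $A_Q^*$ satisfy $L^{q_0}-L^{q_1}$ off-diagonal estimates. Their main theorem \cite[Theorem 2.7]{BZ} gives the decay $\lambda^{-q_1}$ if $q_1<\infty$, and exponential decay if $q_1=\infty$. (We quote and number the statements of \cite{BZ} as in the arXiv version.)

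\gb Their proof follows \cite{DY}. It builds successive generations of Whitney balls for the level sets of maximal functions. It compares consecutive generations by separating near and far coronas, and it ends with two different arguments according to whether $q_1$ is finite. F. Bernicot and J. M. Martell \cite{BM} later obtained more general self-improvement results in $\R^n$, for exponents below $q_1$ and under algebraic conditions on the operators such as commutation. Their proofs also use maximal functions and Whitney decompositions. We refer to \cite{BKM} for a good-$\lambda$ approach to local oscillation operators, and to \cite{LLO} for an approach to self-improvement by sparse domination.

\gb The purpose of this note is to prove the theorem of Bernicot and Zhao with no iteration, maximal function, Whitney decomposition, dyadic structure or good-$\lambda$ inequality. We only use Vitali's lemma and Lebesgue's differentiation theorem. We prove the single estimate
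$$ \|f\|_{BMO_p}\leq Cp\,\|f\|_{BMO_{q_0}}\qquad (1\leq p\leq q_1,\ p<\infty), $$
and both decays follow from Chebyshev's inequality. For $p=q_1$, this improves the weak-type bound of \cite{BZ} to a strong one.

\gb For the classical oscillation, the idea of making one Calder\'on-Zygmund decomposition and then absorbing a supremum over all cubes goes back to J.-L. Journ\'e \cite{Jo}. It was developed by C. P\'erez and E. Rela \cite{PR} and by J. Canto and C. P\'erez \cite{CP}, and we truncate as in \cite{CP}. Stopping balls selected by Vitali's lemma are standard, see for instance \cite{ABKY}. The identity (\ref{eq:id}) and the covering behind (\ref{eq:large}) already appear in \cite{BZ}. What we add is a way to run Journ\'e's argument for non-local operators. We stop on centered balls, and we do \emph{not} cut off $B_Q^*f$ outside $Q$. Then all the dilates of a stopping ball are controlled at once, which is exactly what the off-diagonal estimates require.

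\gb The note is arranged in the following way. Section \ref{sec:main} contains the framework and the statements, and Subsection \ref{subsec:proof} contains the whole proof of the main result, Theorem \ref{thm}. The rest is not needed for that proof and concerns the molecular variant \cite[Theorem 2.9]{BZ}. We prove a corrected form of it in Subsection \ref{subsec:proof2}, and the two examples of Section \ref{sec:ex} show that the corrections are needed.

\section{John-Nirenberg inequalities for abstract oscillations} \label{sec:main}

\subsection{Balls, operators and BMO spaces}

Throughout, $(X,d,\mu)$ is a space of homogeneous type. Thus $d(x,y)\leq K(d(x,z)+d(z,y))$ for some $K\geq1$, balls have finite positive measure, and $\mu(tQ)\leq At^\delta\mu(Q)$ for every ball $Q$ and $t\geq1$. A ball $Q=B(c(Q),r_Q)$ comes with its center and its radius, and $tQ:=B(c(Q),tr_Q)$. We put
$$ \av{h}{q,Q}:=\left(\frac1{\mu(Q)}\int_Q|h|^q\,d\mu\right)^{1/q},\qquad C_j(Q):=(2^{j+1}-1)Q\setminus(2^j-1)Q\quad (j\geq0), $$
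with the essential supremum if $q=\infty$ and with $0Q=\emptyset$. We use two classical facts (see \cite{CW,He}).
\begin{itemize}
\item {\it Vitali's lemma.} Let $\kappa:=5K^2$. Every family of balls with bounded radii contains countably many disjoint balls $S_i$ such that the $\kappa S_i$ cover the union of the family.
\item {\it Lebesgue's theorem.} If $h\in L^q$ with $q<\infty$, then $\av{h}{q,B(x,t)}\to|h(x)|$ as $t\to0$ for almost every $x$.
\end{itemize}
The second fact rests on the usual regularity convention for $\mu$. This convention is also in force in \cite{BZ}, where functions are bounded almost everywhere by their maximal function.

\mb Fix $1\leq q_0<q_1\leq\infty$. To each ball $Q$ is attached a linear operator $B_Q$, bounded on $L^2$ and, uniformly in $Q$, on $L^p$ for $p\in[q_1',q_0']$. We set $A_Q:=Id-B_Q$. The proofs will only use that the adjoints $A_Q^*$ and $B_Q^*$ are linear operators on $L^{q_0}$.

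\begin{df} For $f\in L^{q_0}$, $q\in[1,\infty]$ and $\epsilon>0$, let
\begin{align*}
\|f\|_{BMO_q}&:=\sup_Q\ \av{B_Q^*f}{q,Q},\\
\|f\|_{BMO_{\epsilon,q_0}}&:=\sup_Q\ \sup_{j\geq0}\ 2^{j\epsilon}\left(\frac1{\mu(2^jQ)}\int_{C_j(Q)}|B_Q^*f|^{q_0}\,d\mu\right)^{1/q_0}.
\end{align*}
The spaces $Bmo_{q_0}$ and $Bmo_{\epsilon,q_0}$ consist of the $f\in L^{q_0}$ for which the corresponding quantity is finite.
\end{df}

\subsection{Statement of the inequalities}

{\bf Assumptions.} The first one is an off-diagonal estimate: for all balls $Q$ and all $h\in L^{q_0}$,
\begin{equation} \label{ass:off}
\av{A_Q^*h}{q_1,Q}\leq\sum_{j\geq0}\gamma_j\left(\frac1{\mu(2^jQ)}\int_{C_j(Q)}|h|^{q_0}\,d\mu\right)^{1/q_0},
\end{equation}
with nonnegative coefficients such that
\begin{equation} \label{ass:sum}
\sum_{j\geq0}\gamma_j<\infty.
\end{equation}
The second one links two scales: for all $f\in Bmo_{q_0}$,
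\begin{equation} \label{ass:two}
\av{B_R^*A_Q^*f}{q_1,R}\leq c\,\|f\|_{BMO_{q_0}}\qquad\textrm{for all balls } R\subset Q.
\end{equation}
Constants, including those hidden in $\lesssim$, depend only on $K,A,\delta,q_0,q_1,\epsilon$ and the constants in the assumptions.

\begin{thm} \label{thm}
Suppose that $B_Q$ depends only on $r_Q$ and that (\ref{ass:off}), (\ref{ass:sum}) and (\ref{ass:two}) hold. There is a constant $C$ such that, for all $f\in Bmo_{q_0}$ and all finite $p\in[1,q_1]$,
\begin{equation} \label{eq:mom}
\|f\|_{BMO_p}\leq Cp\,\|f\|_{BMO_{q_0}}.
\end{equation}
Consequently there are $\rho_1,\rho_2>0$ such that, for all $f\in Bmo_{q_0}$, all balls $Q$ and all $\lambda>0$,
\begin{equation} \label{eq:JN}
\mu\left(\left\{x\in Q,\ |B_Q^*f(x)|>\lambda\|f\|_{BMO_{q_0}}\right\}\right)\leq\rho_1\,\mu(Q)\left[e^{-\rho_2\lambda}+\frac{\one_{q_1<\infty}}{\lambda^{q_1}}\right].
\end{equation}
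\end{thm}

\mb Inequality (\ref{eq:JN}) is \cite[Theorem 2.7]{BZ}, where (\ref{ass:two}) is required for all $R\subset2Q$. In \cite[Corollary 2.8]{BZ} this is relaxed to $R\subset Q$ when $X=\R^n$; here it is relaxed in every space. Together with H\"older's inequality, (\ref{eq:mom}) also gives the following, in which a finite endpoint $q_1$ is now allowed.

\begin{cor}
Under the assumptions of Theorem \ref{thm}, the seminorms $\|\cdot\|_{BMO_q}$, for finite $q\in[q_0,q_1]$, are all equivalent on $L^{q_0}$.
\end{cor}

\mb When $B_Q$ may also depend on the center of $Q$, Bernicot and Zhao work with the molecular norm and strengthen (\ref{ass:two}) to
\begin{equation} \label{ass:all}
\|A_Q^*f\|_{BMO_{q_1}}\leq c\,\|f\|_{BMO_{q_0}}\qquad\textrm{for all balls $Q$ and all } f\in Bmo_{q_0}.
\end{equation}

\begin{thm} \label{thm2}
Let $\epsilon>0$. Assume (\ref{ass:all}), and (\ref{ass:off}) with $\sup_j\gamma_j<\infty$. Then every $f\in Bmo_{\epsilon,q_0}$ satisfies $\|f\|_{BMO_{q_1}}\lesssim\|f\|_{BMO_{\epsilon,q_0}}$. Moreover, there are $\rho_1,\rho_2>0$ such that, for all balls $Q$, the inequality
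\begin{equation} \label{eq:JN2}
\mu\left(\left\{x\in C_k(Q),\ |B_Q^*f(x)|>\lambda\|f\|_{BMO_{\epsilon,q_0}}\right\}\right)\leq\rho_12^{-\epsilon k}\mu(2^kQ)\left[e^{-\rho_2\lambda}+\frac{\one_{q_1<\infty}}{\lambda^{q_1}}\right]
\end{equation}
holds in each of the following cases:
\begin{itemize}
\item[(a)] $k=0$ and $\lambda>0$;
\item[(b)] $k\geq1$, $q_1=\infty$ and $\lambda\geq1$;
\item[(c)] $k\geq1$, $q_1<\infty$ and $\lambda>0$, provided that (\ref{ass:sum}) holds.
\end{itemize}
\end{thm}

\begin{rem}
In \cite[Theorem 2.9]{BZ}, where $B_Q$ is printed for $B_Q^*$, inequality (\ref{eq:JN2}) is stated without the condition $\lambda\geq1$ in (b) and without (\ref{ass:sum}) in (c). Section \ref{sec:ex} shows that it can fail if either condition is removed.
\end{rem}

\subsection{Proof of Theorem \ref{thm}} \label{subsec:proof}

Since $A_Q^*+B_Q^*=Id$, any two balls $Q$ and $R$ satisfy
\begin{equation} \label{eq:id}
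B_Q^*f=B_R^*f+A_R^*B_Q^*f-B_R^*A_Q^*f.
\end{equation}
The first term on the right will be absorbed, and the last one is bounded by (\ref{ass:two}). The following lemma, proved just after the theorem, chooses $R$ so that the middle term is bounded too.

\begin{lem} \label{lem}
Assume (\ref{ass:off}) and (\ref{ass:sum}). Let $g\in L^{q_0}$, $F\subset X$ and $s,\beta>0$ be such that
$$ \av{g}{q_0,B(x,t)}\leq\beta\qquad\textrm{for all $x\in F$ and } t\geq s. $$
Let $U$ be a measurable set containing $B(x,s)$ for every $x\in F$. Then $\{x\in F,\ |g(x)|>\beta\}$ is covered, up to a null set, by countably many balls $R_i$ of radius less than $\kappa s$ with
$$ \av{A_{R_i}^*g}{q_1,R_i}\leq C_1\beta\qquad\textrm{and}\qquad\sum_i\mu(R_i)\leq\frac{C_1}{\beta^{q_0}}\int_U|g|^{q_0}\,d\mu. $$
The constant $C_1$ does not depend on $g,F,s,\beta,U$.
\end{lem}

\mb {\bf Proof of Theorem \ref{thm}:} If $\|f\|_{BMO_{q_0}}=0$ there is nothing to prove, so we normalize $\|f\|_{BMO_{q_0}}=1$. Fix a finite $p\in[1,q_1]$ and $N>0$, and set
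$$ \Theta:=\sup_{R\textrm{ ball}}\ \av{\min(|B_R^*f|,N)}{p,R}\leq N. $$
Take a ball $Q$ and write $g:=B_Q^*f$, $g_N:=\min(|g|,N)$ and $s:=r_Q/\kappa$.

\mb {\bf First step:} large balls. \\
Let $P$ be any ball of radius at least $s$. Vitali's lemma, applied to the balls $B(y,s)$ with $y\in P$, gives disjoint balls $S_i\subset2KP$ such that the $\kappa S_i$ cover $P$. Each $\kappa S_i$ has radius $r_Q$, so $g=B_{\kappa S_i}^*f$. Hence
\begin{equation} \label{eq:large}
\int_P|g|^{q_0}\,d\mu\leq\sum_i\mu(\kappa S_i)\lesssim\sum_i\mu(S_i)\leq\mu(2KP)\lesssim\mu(P).
\end{equation}

\mb {\bf Second step:} stopping balls. \\
By (\ref{eq:large}), Lemma \ref{lem} applies with $F=Q$, $U=2KQ$ and any large enough constant $\beta$. It gives $\sum_i\mu(R_i)\lesssim\beta^{-q_0}\mu(Q)$. We fix $\beta$, independently of $f,Q,p,N$, so that
$$ \sum_i\mu(R_i)\leq\tfrac12\,\mu(Q). $$
Each $R_i$ lies in the concentric ball of radius $r_Q$, whose operator is again $A_Q$. So (\ref{ass:two}) gives $\av{B_{R_i}^*A_Q^*f}{q_1,R_i}\leq c$. By (\ref{eq:id}),
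$$ g_N\leq\min(|B_{R_i}^*f|,N)+|A_{R_i}^*g|+|B_{R_i}^*A_Q^*f|. $$
Since $p\leq q_1$, it follows that $\av{g_N}{p,R_i}\leq\Theta+C_1\beta+c$.

\mb {\bf Third step:} absorption. \\
Almost everywhere on $Q$ outside the balls $R_i$, we have $g_N\leq\beta$. By Minkowski's inequality,
$$ \av{g_N}{p,Q}\leq\beta+\left(\frac1{\mu(Q)}\sum_i\int_{R_i}g_N^p\,d\mu\right)^{1/p}\leq\beta+2^{-1/p}\left(\Theta+C_1\beta+c\right). $$
We take the supremum over $Q$. As $\Theta$ is finite and $1-2^{-1/p}\geq1/(2p)$, we get $\Theta\leq Cp$ with $C:=2(\beta+C_1\beta+c)$. Letting $N\to\infty$ proves (\ref{eq:mom}).

By Chebyshev's inequality, the left side of (\ref{eq:JN}) is then at most $(Cp/\lambda)^p\mu(Q)$. If $q_1<\infty$, take $p=q_1$. If $q_1=\infty$, take $p=\lambda/(eC)$, which gives (\ref{eq:JN}) with $\rho_1=e$ and $\rho_2=1/(eC)$; when $\lambda<eC$ this bound is trivial. \findem

\gb {\bf Proof of Lemma \ref{lem}:} By Lebesgue's theorem, for almost every $x\in F$ with $|g(x)|>\beta$, the set of radii $t$ such that $\av{g}{q_0,B(x,t)}>\beta$ is not empty. By hypothesis it is contained in $(0,s)$. Choose in it a radius $t_x$ larger than half of its supremum. Vitali's lemma extracts disjoint balls $S_i\subset U$ from the $B(x,t_x)$, and the balls $R_i:=\kappa S_i$ form the required covering. We have
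$$ \mu(R_i)\lesssim\mu(S_i)\leq\beta^{-q_0}\int_{S_i}|g|^{q_0}\,d\mu, $$
and summing over $i$ gives the second estimate. Since $\kappa\geq2$, the choice of $t_x$ ensures that $\av{g}{q_0,tR_i}\leq\beta$ for \emph{every} $t\geq1$. As $C_j(R_i)\subset2^{j+1}R_i$, (\ref{ass:off}) and doubling give $\av{A_{R_i}^*g}{q_1,R_i}\lesssim\beta\sum_j\gamma_j$, which is the first estimate. \findem

\subsection{Proof of Theorem \ref{thm2}} \label{subsec:proof2}

We normalize $\|f\|_{BMO_{\epsilon,q_0}}=1$, so that $\|f\|_{BMO_{q_0}}\leq1$. For any ball $R$ and integers $l,m\geq0$, summing over the coronas $C_i(R)$ with $m\leq i\leq l$ gives
\begin{equation} \label{eq:tail}
\int_{2^lR\setminus(2^m-1)R}|B_R^*f|^{q_0}\,d\mu\lesssim2^{-\epsilon mq_0}\mu(2^lR).
\end{equation}

\mb {\bf First step:} cases (a) and (b), which need no covering. \\
Let $P=2^nR$ with $n\geq0$. Then $C_j(P)\subset2^{n+j+1}R\setminus(2^j-1)R$, so (\ref{ass:off}) and (\ref{eq:tail}) give $\av{A_P^*B_R^*f}{q_1,P}\lesssim\sum_j2^{-\epsilon j}$. By (\ref{eq:id}) we have $B_R^*f-B_P^*f=A_P^*B_R^*f-B_P^*A_R^*f$. Hence (\ref{ass:all}) yields, uniformly in $n$,
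\begin{equation} \label{eq:diff}
\av{B_R^*f-B_P^*f}{q_1,P}\lesssim1.
\end{equation}
Now fix $P$, with center $z$, and let $R_n:=2^{-n}P$. With $R=R_n$, $l=n$ and $m=\lfloor n/2\rfloor$, the right side of (\ref{eq:tail}) is summable in $n$, and the removed balls shrink to $z$. So $B_{R_n}^*f\to0$ almost everywhere on $P\setminus\{z\}$. If $\mu(\{z\})>0$, then $|B_{R_n}^*f(z)|^{q_0}\leq\mu(R_n)/\mu(\{z\})\to1$. Therefore
$$ |B_P^*f|\leq1+\liminf_{n\to\infty}|B_{R_n}^*f-B_P^*f|\qquad\textrm{almost everywhere on } P. $$
Fatou's lemma and (\ref{eq:diff}) give $\|f\|_{BMO_{q_1}}\lesssim1$, and (a) follows.

If $q_1=\infty$, this bound and (\ref{eq:diff}), with $R=Q$ and $P=2^{k+1}Q$, show that $|B_Q^*f|\leq C_2$ on $C_k(Q)$ for some constant $C_2$. So the left side of (\ref{eq:JN2}) vanishes for $\lambda>C_2$. For $1\leq\lambda\leq C_2$ it is at most $2^{-\epsilon k}\mu(2^kQ)$ by Chebyshev's inequality. This proves (b).

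\mb {\bf Second step:} case (c). \\
Let $g:=B_Q^*f$, $F:=C_k(Q)$ and $s:=2^kr_Q/(4K)$. A ball centered in $F$ with radius at least $s$ lies in a ball $2^lQ$ of comparable measure. So (\ref{eq:tail}) with $m=0$ gives the hypothesis of Lemma \ref{lem} for some constant $\beta$. Since $k\geq1$, the points of $F$ are at distance at least $2Ks$ from $c(Q)$, and we may take
$$ U:=\{y,\ s\leq d(y,c(Q))<2^{k+2}Kr_Q\}. $$
By (\ref{eq:tail}), with $2^m$ and $2^l$ comparable to $2^k$, we have $\int_U|g|^{q_0}d\mu\lesssim2^{-\epsilon k}\mu(2^kQ)$. On the balls $R_i$ given by the lemma, (\ref{eq:id}), (\ref{ass:all}) and the first step give $\av{g}{q_1,R_i}\leq\|f\|_{BMO_{q_1}}+C_1\beta+c\lesssim1$. Thus
$$ \int_F|g|^{q_1}\,d\mu\leq\beta^{q_1-q_0}\int_F|g|^{q_0}\,d\mu+\sum_i\int_{R_i}|g|^{q_1}\,d\mu\lesssim2^{-\epsilon k}\mu(2^kQ), $$
and Chebyshev's inequality proves (c). \findem

\section{Two examples for the molecular inequality} \label{sec:ex}

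Both examples live on $X=\R$ with Lebesgue measure, and have $q_0=\epsilon=1$. Let $J:=[-1,0)$. For $k\geq1$, let $I_k:=[k,k+1)$ and $Q_k:=B(k-1+2^{-k},2^{-k})$, so that $I_k\subset C_k(Q_k)$ and $|2^kQ_k|=2$.

We shall choose functions $g_k$ supported in $I_k$ with $\|g_k\|_{L^1}=2^{-k}$, and operators $M_k$ acting on the restriction of a function to $I_k$, with values supported in $I_k$. Put $\sigma_Q:=g_k$ if $Q=Q_k$, and $\sigma_Q:=0$ for all other balls. With $\tau_k:=2^{-4^k}$, define
$$ A_Q^*h:=\one_{J\setminus Q}\,h+\sum_{k,\ \tau_k\geq r_Q}(1-2^{-k})M_kh-\sigma_Q\int_Jh. $$
The first and last terms vanish on $Q$. For $f:=\one_J$ we have $B_Q^*f=\one_{J\cap Q}+\sigma_Q$. Hence $\|f\|_{BMO_{1,1}}=1$ and $B_{Q_k}^*f=g_k$.

\subsection{Small values of $\lambda$}

Take $q_1=\infty$, $M_k=0$ and $g_k=2^{-k}\one_{I_k}$. The operators $A_Q^*$ are uniformly bounded on every $L^q$, and (\ref{ass:off}) holds with $\gamma_j=0$. Each seminorm $\|\cdot\|_{BMO_q}$ is the $L^\infty$ norm, so (\ref{ass:all}) holds too. For $Q=Q_k$ and $\lambda=2^{-k-1}$, the left side of (\ref{eq:JN2}) equals $1$, whereas the right side is at most $2^{1-k}\rho_1$.

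\mb {\bf Conclusion:} the condition $\lambda\geq1$ cannot be dropped in (b).

\subsection{Bounded coefficients which are not summable}

Take $q_1=2$. In each dyadic subinterval of $I_k$ of length $\tau_k$, keep the leftmost piece of length $4^{-k}\tau_k$, and call $E_k$ the union of these pieces. Let $g_k:=2^k\one_{E_k}$, so that $\|g_k\|_{L^2}=1$. Writing $D_n(x)$ for the dyadic interval of length $2^{-n}$ containing $x$, set
$$ M_kh(x):=\one_{E_k}(x)\sum_{n=1}^{4^k}2^n\int_{D_n(x)\cap E_k}h. $$
This is the arithmetic mean of $4^k$ conditional expectations on $E_k$. So $M_k$ is a contraction of every $L^q$ and fixes $\one_{E_k}$, and the $A_Q^*$ are uniformly bounded on $L^q$ for $1\leq q\leq2$. The kernel of $M_k$ is at most $2/\max(\tau_k,|x-y|)$. This is at most $8/|2^jQ|$ when $x\in Q$, $y\in C_j(Q)$ and $r_Q\leq\tau_k$. Hence (\ref{ass:off}) holds with $\gamma_j=8$.

\mb To verify (\ref{ass:all}), let $T:=Id-\sum_k(1-2^{-k})M_k$. We claim that, for $h\in L^1$,
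\begin{equation} \label{eq:T}
\tfrac12\|h\|_{BMO_2}\leq\|Th\|_{L^\infty}\leq\|h\|_{BMO_1}.
\end{equation}
On $Q$, the function $B_Q^*h$ equals $Th$, except on the sets $E_k$ with $\tau_k<r_Q$, where it equals $h$. Small balls around a given point meet no such set, so Lebesgue's theorem gives the second inequality. For the first one, suppose that $\|Th\|_{L^\infty}\leq1$. The Neumann series of $T^{-1}$ on $L^1(E_k)$ shows that $|h|\leq2^k$ on $E_k$. Since $4^k|Q\cap E_k|\leq|Q\cap I_k|+2\tau_k$, we get
$$ \int_Q|B_Q^*h|^2\leq|Q|+\sum_{k,\ \tau_k<r_Q}\left(|Q\cap I_k|+2\tau_k\right)\leq4|Q|, $$
which proves (\ref{eq:T}).

Now $T$ commutes with each $M_k$ and with multiplication by $\one_{J\setminus Q}$. Also $Tg_k=\one_{E_k}$, and $Th=h$ on $J$. Therefore $\|TA_Q^*h\|_{L^\infty}\leq2\|Th\|_{L^\infty}$, and (\ref{eq:T}) gives (\ref{ass:all}) with $c=4$. However, for $Q=Q_k$ and $\lambda=2^{k-1}$, the left side of (\ref{eq:JN2}) equals $|E_k|=4^{-k}$, whereas the right side is $O(8^{-k})$.

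\mb {\bf Conclusion:} Assumption (\ref{ass:sum}) cannot be dropped in (c).

\end{document}
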